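\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pull}{\operatorname{pull}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{The length spaces that satisfy\\ the Nash Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
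We characterize the proper length spaces that can be embedded in Hilbert space without changing the length of any curve. The criterion is infinitesimal: with respect to every measure, Lipschitz functions must be differentiable in coordinates that are $1$-Lipschitz and almost orthonormal. For spaces of finite Hausdorff dimension the same criterion characterizes embeddability in a Euclidean space. If the $(n+1)$-dimensional Hausdorff measure vanishes, we obtain an embedding in dimension $2n+1$ and a length-preserving map in dimension $n$. The criterion holds for all proper length spaces with curvature bounded above. It is strictly stronger than universal infinitesimal Hilbertianity.
\end{abstract}

\maketitle

\section{Overview}

A continuous map between metric spaces is a \emph{path isometry} if it preserves the length of every curve, rectifiable or not. It is a \emph{path isometric embedding} if it is also a homeomorphism onto its image. Nash constructed such embeddings of Riemannian manifolds into the Euclidean spaces $\E^k$, and Le Donne \cite{LD} did so for sub-Riemannian manifolds. Le Donne also asked which length spaces arise as subsets of some $\E^k$ with the induced path distance.

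We answer this question for proper length spaces of finite Hausdorff dimension. When the target is the Hilbert space $\ell^2$, we answer it for all proper length spaces. No smooth structure, curvature bound, doubling condition, or reference measure is assumed.

There is no global obstruction to embedding. The only obstruction is of first order, and it is detected on a set of positive measure for some measure on the space. In the simplest case it is the one that excludes non-Riemannian Finsler manifolds. Once it vanishes, the theorems of Nash and Gromov hold with their classical target dimensions.

\section{Old and new results}

Throughout, $(X,d)$ is a proper length space, and \emph{short} means $1$-Lipschitz.

A Riemannian $n$-manifold has a path isometric embedding into $\E^{2n+1}$, by Nash \cite{Nash54}, and a path isometry into $\E^n$, by Gromov \cite[2.4.11]{Gromov}. These theorems were extended to increasing limits of Riemannian distances by Le Donne \cite{LD} and Petrunin \cite{Pet}, respectively.

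Petrunin works with the following notion. A \emph{$\delta$-chain} is a sequence $x_0,\dots,x_l$ with $d(x_{i-1},x_i)\le\delta$. For a map $f$ into a Hilbert space, let $\pull_{f,\delta}(x,y)$ be the infimum of $\sum_i|f(x_i)-f(x_{i-1})|$ over the $\delta$-chains from $x$ to $y$. Then $f$ is an \emph{intrinsic isometry} if $\pull_f:=\lim_{\delta\to0}\pull_{f,\delta}$ equals $d$. Intrinsic isometries are path isometries. Petrunin proved that a compact space has an intrinsic isometry into $\E^n$ if and only if it is an inverse limit of Euclidean $n$-polyhedra under short maps. Minemyer \cite{Min} showed that such inverse limits embed in $\E^{2n+1}$ by intrinsic isometries. These results reduce the embedding problem to the construction of a global system of short maps into polyhedra. They do not say when a given space has one.

For general spaces, the closest result that we know is due to Oleinik \cite{Ole}. He fixes a measure on a space of finite Hausdorff dimension with Euclidean tangent norms. He then constructs Borel maps into a Euclidean space, not necessarily continuous, that preserve a relaxed length of almost every curve up to a factor $1+\eps$. We need continuous maps, exact lengths, and all curves.

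To state our criterion, set
$$\lip g(x):=\inf_{r>0}\Lip\big(g|_{B(x,r)}\big).$$
By a \emph{measure} we mean a finite Borel measure with compact support. Given a measure $\mu$ and a Lipschitz function $u$, we denote by $|Du|$ the minimal $2$-weak upper gradient of $u$ with respect to $\mu$; see Section \ref{prelim}.

\begin{definition}[Short frames]\label{frames}
The space $X$ \emph{has short frames} if the following holds for every measure $\mu$, all Lipschitz functions $u_1,\dots,u_m:X\to\R$, and every $\eps\in(0,1)$. Up to a $\mu$-null set, $X$ is covered by countably many Borel sets $U$, for each of which there are an integer $k\ge0$, a Lipschitz map $g:X\to\E^k$, and vectors $\xi_1,\dots,\xi_m\in\E^k$ such that, $\mu$-almost everywhere on $U$,
\begin{enumerate}
\item[(F1)] $\lip g\le1$;
\item[(F2)] $|D(\xi\cdot g)|\ge(1-\eps)|\xi|$ for all $\xi\in\E^k$;
\item[(F3)] $|D(u_i-\xi_i\cdot g)|\le\eps$ for $i=1,\dots,m$.
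\end{enumerate}
\end{definition}

For a Finsler manifold with its volume, the definition says that the tangent norms are Euclidean. Our main results are the next two theorems.

\begin{theorem}[Hilbert Embedding]\label{main}
For a proper length space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has short frames.
\item[(b)] Some map $X\to\ell^2$ preserves the length of every rectifiable curve.
\item[(c)] There is a path isometric embedding $X\to\ell^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Euclidean Embedding]\label{euclid}
Let $X$ be a proper length space with $\HH^{n+1}(X)=0$, where $n\geq1$ is an integer. Then {\rm(a)}, {\rm(b)}, and {\rm(c)} are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] There is an intrinsic isometry $X\to\E^n$.
\item[(e)] There is a path isometric embedding $X\to\E^{2n+1}$.
\end{enumerate}
When these conditions hold and $k\ge n$, every short map $X\to\E^k$ is a uniform limit of intrinsic isometries. If $k\ge2n+1$, these can be taken injective.
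\end{theorem}

Neither dimension can be lowered in general, as shown by the $n$-cube and by the van Kampen--Flores complexes. For a particular space they need not be the least possible. For instance, on sub-Riemannian manifolds \cite{LD,Pet} use the topological dimension, which can be smaller than the Hausdorff dimension.

A map as in (b) may collapse whole continua, as the projection of the Heisenberg group onto $\E^2$ does. Thus even the implication from (b) to (e) has content. Theorem \ref{euclid} also identifies the spaces that satisfy the conclusion of the conjecture on bounded-length-distortion embeddings in \cite{LD}. By pulling back the Euclidean length, one sees that a compact length space of finite Hausdorff dimension has such an embedding exactly when its distance is biLipschitz equivalent to a length distance with short frames.

The criterion can be checked on spaces that come with no smooth or polyhedral approximation.

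\begin{corollary}[Upper curvature bounds]\label{cat}
Every proper length space $X$ that is locally ${\rm CAT}(\kappa)$ has a path isometric embedding into $\ell^2$. If $\HH^{n+1}(X)=0$, then it has a path isometric embedding into $\E^{2n+1}$ and an intrinsic isometry into $\E^n$.
\end{corollary}

If $X$ is also geodesically complete, one can take for $n$ its topological dimension, when this is finite, because it equals the Hausdorff dimension \cite{LN}. Under lower curvature bounds we obtain, in particular, Gromov's equidimensional theorem.

\begin{corollary}[Lower curvature bounds]\label{rcd}
Every proper ${\rm RCD}(K,\infty)$ space whose reference measure has full support has short frames. Hence every such ${\rm RCD}(K,N)$ space with $N<n+1$, and every $n$-dimensional Alexandrov space, has an intrinsic isometry into $\E^n$. If compact, it is an inverse limit of Euclidean $n$-polyhedra.
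\end{corollary}

A space is \emph{universally infinitesimally Hilbertian} if its Sobolev space $W^{1,2}$ is a Hilbert space for every measure. This property is known under upper curvature bounds \cite{DGPS}, and for ${\rm RCD}(K,N)$ and Alexandrov spaces \cite{NPS}. Short frames imply it. It would be the natural guess for the criterion in Theorem \ref{main}, but it is not enough.

\begin{proposition}\label{example}
There is a compact length space of Hausdorff dimension $2$ that is universally infinitesimally Hilbertian and has no path isometry into $\ell^2$.
\end{proposition}

The passage from $\ell^2$ to finite dimensions rests on a deformation theorem of Federer--Fleming type, with Lipschitz constant close to $1$.

\begin{theorem}[Lipschitz Deformation]\label{deform}
Let $K\subset\E^N$ be compact with $\HH^{n+1}(K)=0$, and let $\eps>0$. There is a piecewise linear $(1+\eps)$-Lipschitz map $\E^N\to\E^N$ that moves points by at most $\eps$ and sends a neighborhood of $K$ into a finite union of affine $n$-planes.
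\end{theorem}

The case $N=n+1$ belongs to a circle of problems posed by Kolmogorov and Laczkovich. G\'asp\'ar treated the Sierpi\'nski carpet in \cite{Gas1}. In \cite{Gas2} he solved Laczkovich's problem in all dimensions, and Kolmogorov's problem for Jordan measurable sets. We claim no priority for the case $N=n+1$, or for Lemma \ref{crush}, which are very close to his results. We give a complete proof of the form that we need.

\subsection{Organization of the paper}
In Section \ref{existence} we prove Theorems \ref{main} and \ref{euclid}, assuming Theorem \ref{deform}. The central step is Proposition \ref{duality}. There a separation argument turns information valid almost everywhere, for every measure, into an estimate valid at every point. Section \ref{more} contains the proofs of the two corollaries and of Proposition \ref{example}. Section \ref{deformations}, which is independent of the others, proves Theorem \ref{deform}.

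\section{Existence of path isometric embeddings}\label{existence}

\subsection{Preliminaries}\label{prelim}
The space $X$ is geodesic. The function $\lip g$ is upper semicontinuous. If $\lip g\le1$ along a curve, then $g$ does not increase the length of that curve. In particular, $g$ is short if $\lip g\le1$ on $X$.

Fix a measure $\mu$. We use the following standard properties of $|Du|$, for which we refer to \cite{AGS13,ACDM}. The functions $u,v,u_j$ are Lipschitz, and inequalities hold $\mu$-almost everywhere.
\begin{enumerate}
\item[(D1)] $|Du|\le\lip u$ and $|D(su+tv)|\le|s||Du|+|t||Dv|$ for $s,t\in\R$. Moreover, $|D(u-v)|=0$ on $\{u=v\}$ (locality).
\item[(D2)] For each $u$ there are $u_j$ with $u_j\to u$ and $\lip u_j\to|Du|$ in $L^2(\mu)$.
\item[(D3)] If $u_j\to u$ and $G_j\to G$ in $L^2(\mu)$, and $|Du_j|\le G_j$, then $|Du|\le G$.
\item[(D4)] $|Du|(x)\le\limsup_{y\to x}(u(x)-u(y))_+/d(x,y)$, because the right-hand side is an upper gradient.
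\end{enumerate}

\begin{remark}\label{pointwise}
Let $V$ be a vector space of Lipschitz functions that is separable for the seminorm $\Lip$. Choose representatives of $|Du|$ for $u$ in a countable dense $\mathbb Q$-subspace, and extend by continuity. For almost every $x$ we obtain a seminorm
$$|u|_x:=|Du|(x)\le\lip u(x),\qquad u\in V.$$
Suppose that $V$ contains $u_1,\dots,u_m$. To verify Definition \ref{frames}, it suffices to find, for almost every $x$ and every $\eps$, a map $g$ with components in $V$ and vectors $\xi_i$ that satisfy (F1)--(F3) at the single point $x$. Indeed, after starting with a smaller $\eps$ and shrinking $g$ slightly, these conditions survive small perturbations of $g$ and of the $\xi_i$. So the data can be taken from a countable family independent of $x$, and each member of the family works on a Borel set.
\end{remark}

A \emph{Euclidean polyhedron} is a length space with a finite triangulation by Euclidean simplices. The following theorem is stated in \cite[Theorem 1.3]{Pet}.

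\begin{theorem}[Krat, Akopyan]\label{KA}
Every short map from a Euclidean polyhedron of dimension at most $k$ into $\E^k$ is a uniform limit of piecewise linear intrinsic isometries.
\end{theorem}

\subsection{Short frames are necessary}

\begin{proposition}\label{necessity}
If $F:X\to\ell^2$ preserves the length of every rectifiable curve, then $X$ has short frames.
\end{proposition}

\begin{proof}
The map $F$ is short. Fix a measure $\mu$, with support $Z$. For $\eta\ge0$, call $\xi\in L^2(\mu;\ell^2)$ an \emph{$\eta$-gradient} of a Lipschitz function $u$ if, for every $a\in\ell^2$,
$$|D(u-a\cdot F)|\le\eta+|\xi-a|\qquad\text{a.e.}$$
This notion has two properties.

\emph{Patching.} Suppose that, on each set of a countable Borel partition of $X$, the function $u$ agrees with a function having an $\eta$-gradient, and that these fields are uniformly bounded. By locality, they patch to an $\eta$-gradient of $u$.

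\emph{Closure.} Suppose that $u_j$ has an $\eta_j$-gradient with $|\xi_j|\le G_j$, that $\eta_j\to\eta$, and that $u_j\to u$ and $G_j\to G$ in $L^2(\mu)$. Then $u$ has an $\eta$-gradient with $|\xi|\le G$. To see this, use weak compactness and Mazur's lemma to find convex combinations of tails of $(\xi_j)$ that converge strongly. Take the same combinations of the $u_j$, and apply (D1) and (D3).

\smallskip
\emph{Step 1: a short function $u$ has a $0$-gradient with $|\xi|\le1$.}
Fix $\eta>0$ and set $c(x,y):=|F(x)-F(y)|+\eta\, d(x,y)$. Define
$$u_\delta(x):=\inf\Big\{u(x_0)+\sum_i c(x_{i-1},x_i)\Big\},$$
where the infimum is over the $\delta$-chains from a point $x_0\in Z$ to $x$. Then $\min_Zu\le u_\delta\le u$ on $Z$, and
\begin{equation}\label{localc}
|u_\delta(x)-u_\delta(y)|\le c(x,y)\qquad\text{if }d(x,y)\le\delta.
\end{equation}
In particular $u_\delta$ is Lipschitz.

We claim that $u_\delta(x)\to u(x)$ for $x\in Z$, as $\delta\to0$. Since $\eta>0$, almost optimal chains have bounded total $d$-length. Join their consecutive points by geodesics. Along a subsequence, the resulting curves converge to a rectifiable curve $\gamma$ from some $z\in Z$ to $x$. Each polygon inscribed in $F\circ\gamma$ is a limit of polygons inscribed in the images of the chains. Hence
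$$\lim_{\delta\to0}u_\delta(x)\ge u(z)+L(F\circ\gamma)=u(z)+L(\gamma)\ge u(x).$$
This proves the claim, and so $u_\delta\to u$ in $L^2(\mu)$.

Let $B$ be a ball of diameter at most $\delta$. By \eqref{localc}, we have $u_\delta(x)=h(F(x),x)$ on $B$, where
$$h(y,x):=\inf_{z\in B}\big\{u_\delta(z)+|y-F(z)|+\eta\, d(x,z)\big\},\qquad y\in\ell^2,\ x\in X.$$
Let $\pi_j:\ell^2\to\E^j$ be the coordinate projection, let $\rho_j$ be a mollifier on $\E^j$ of radius $1/j$, and set $h_j(y,x):=\int h(\pi_jy+y',x)\rho_j(y')\,dy'$. The function $h_j$ is $\eta$-Lipschitz in $x$. Its gradient $\nabla_yh_j$ is jointly continuous and has norm at most $1$. Varying the two arguments one at a time, we get
$$\lip\big(h_j(F(\cdot),\cdot)-a\cdot F\big)(x)\le\eta+|\nabla_yh_j(F(x),x)-a|.$$
Moreover, $h_j(F(x),x)\to h(F(x),x)$ uniformly on $Z$. By closure and patching, $u_\delta$ has an $\eta$-gradient of norm at most $1$. Now apply closure, first as $\delta\to0$ and then as $\eta\to0$.

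\smallskip
\emph{Step 2: a Lipschitz function $u$ has a $0$-gradient with $|\xi|\le|Du|$.}
Let $\sigma>0$. Partition $X$ into countably many Borel sets $A$, each contained in a ball $B$ such that $\Lip(u|_B)\le\lip u+\sigma$ on $A$. Apply Step 1, after scaling, to the McShane extensions of the functions $u|_B$. Patching gives a $0$-gradient of $u$ with $|\xi|\le\lip u+\sigma$. Apply this to the functions of (D2), with $\sigma\to0$, and use closure.

\smallskip
\emph{Step 3: the frames.}
Given $u_1,\dots,u_m$, let $V$ be spanned by these functions and by the functions $a\cdot F$, $a\in\ell^2$. By Step 2, the following holds at almost every $x$. For each rational combination $u$ of the $u_i$, there is $a\in\ell^2$ with $|u-a\cdot F|_x=0$ and $|a|\le|u|_x$.

Fix such an $x$, and consider the closed subspace $N:=\{a:|a\cdot F|_x=0\}$. Let $\xi_i$ be the unique vector in $N^\perp$ with $|u_i-\xi_i\cdot F|_x=0$. For rational $t_i$, the vector $\xi=\sum t_i\xi_i$ is the projection on $N^\perp$ of the vector $a$ associated with $u=\sum t_iu_i$. Therefore
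$$|\xi|\le|u|_x=|\xi\cdot F|_x.$$
By continuity, $|\xi|\le|\xi\cdot F|_x$ on the span of the $\xi_i$. Let $g$ be the orthogonal projection of $F$ on this span. Then (F1)--(F3) hold at $x$, and Remark \ref{pointwise} concludes the proof.
\end{proof}

\subsection{From short frames to polyhedra}
Let $W$ be a finite-dimensional normed space. For a Lipschitz map $v:X\to W$, set
$$p_v(x):=\inf\big\{\norm T\,\lip g(x)\ :\ v=T\circ g\big\}.$$
The infimum is over all $N$, all Lipschitz maps $g:X\to\E^N$, and all linear maps $T:\E^N\to W$. This is a local version of the classical norm $\gamma_2$ of factorization through Hilbert space.

The function $p_v$ is upper semicontinuous, and $p_v\le C\lip v$ with $C$ depending only on $W$. Moreover, $v\mapsto p_v(x)$ is a seminorm. Indeed, if $p_{v_i}(x)<a_i$ for $i=1,2$, we can write $v_i=T_ig_i$ with both $\norm{T_i}$ and $\lip g_i(x)$ at most $\sqrt{a_i}$. Put $g=(g_1,g_2)$ and $T(y_1,y_2)=T_1y_1+T_2y_2$. Then $v_1+v_2=Tg$, and both $\norm T$ and $\lip g(x)$ are at most $\sqrt{a_1+a_2}$. It follows also that $p_v(x)$ depends only on the germ of $v$ at $x$.

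\begin{definition}[Property (P)]
The space $X$ has \emph{property {\rm(P)}} if, for every finite-dimensional normed space $W$, every short map $f:X\to W$, every compact $Z\subset X$, and every $\eps>0$, there is a Lipschitz map $v:X\to W$ with
$$\norm{v-f}<\eps\quad\text{and}\quad p_v<1+\eps\qquad\text{at every point of }Z.$$
\end{definition}

By rescaling $v$, we may equally require $p_v<1$ on $Z$.

\begin{proposition}\label{duality}
A space with short frames has property {\rm(P)}.
\end{proposition}

\begin{proof}
Fix $W$, $f$, $Z$, and $\eps$. For each Lipschitz map $v:X\to W$, consider on $Z$ the function
$$J_v:=(p_v-1)_++\norm{v-f}.$$
It is bounded and upper semicontinuous, and it depends convexly on $v$. We claim that, for every probability measure $\mu$ on $Z$,
\begin{equation}\label{average}
\inf_v\int J_v\,d\mu=0.
\end{equation}

Assume this for the moment. The set
$$\mathcal C:=\{h\in C(Z): h>J_v\text{ on $Z$, for some }v\}$$
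is nonempty, open, and convex. We must show that it contains the constant $\eps$. If it does not, the Hahn--Banach theorem gives a nonzero signed measure $\mu$ with $\int h\,d\mu\ge\eps\mu(Z)$ for all $h\in\mathcal C$. Since $\mathcal C$ is stable under adding nonnegative functions, $\mu$ is positive, and we normalize it. Each $J_v$ is a decreasing limit of elements of $\mathcal C$. Thus $\int J_v\,d\mu\ge\eps$ for all $v$, contrary to \eqref{average}.

We now prove \eqref{average}. Fix a basis of $W$, and denote coordinates by upper indices. The constants $C$ below depend only on $W$ and on the basis. Let $\delta\in(0,1/2)$, and apply Definition \ref{frames} to the coordinates of $f$, with error $\delta$. By inner regularity there are finitely many disjoint compact sets $U_a$, of positive measure, with $\mu(Z\setminus\bigcup U_a)<\delta$ and with the following property. For each $a$ we can write
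$$f=T_ag_a+w_a,$$
where $T_a$ is linear, $g_a$ satisfies (F1) and (F2) on $U_a$, and $|Dw_a^i|\le\delta$ on $U_a$. For a unit functional $\lambda\in W^*$ we have, almost everywhere on $U_a$,
$$(1-\delta)|T_a^*\lambda|\le|D(\lambda T_ag_a)|\le|D(\lambda f)|+|D(\lambda w_a)|\le1+C\delta.$$
Hence $\norm{T_a}\le1+C\delta$.

Choose Lipschitz functions $\chi_a:X\to[0,1]$ with disjoint supports, such that $\chi_a=1$ near $U_a$ and
$$\sum_a(1+\Lip w_a)\,\mu(\supp\chi_a\setminus U_a)<\delta.$$
Apply (D2) to each coordinate of $w_a$, obtaining maps $w_{a,j}$, and set
$$v_j:=f+\sum_a\chi_a(w_{a,j}-w_a).$$
Then $v_j\to f$ in $L^2(\mu)$. Near $U_a$ we have $v_j=T_ag_a+w_{a,j}$. Therefore
$$p_{v_j}\le1+C\delta+C\sum_i\lip w^i_{a,j}\qquad\text{on }U_a.$$
On $\supp\chi_a\setminus U_a$ we have
$$p_{v_j}\le C\Big(1+\Lip w_a+\sum_i\lip w^i_{a,j}+\Lip(\chi_a)\norm{w_{a,j}-w_a}\Big).$$
At all other points $p_{v_j}\le C$. Since $\lip w^i_{a,j}\to|Dw_a^i|$ in $L^2(\mu)$, these bounds give $\limsup_j\int J_{v_j}\,d\mu\le C\delta$. As $\delta$ is arbitrary, \eqref{average} follows.
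\end{proof}

\begin{proposition}[Factorization through polyhedra]\label{polyhedra}
Assume that $X$ has property {\rm(P)}. Let $f:X\to W$ be a short map into a finite-dimensional normed space, let $Z\subset X$ be a closed ball, and let $\eps>0$. Then there are a Euclidean polyhedron $P$ and continuous maps
$$Z\xrightarrow{\ \Phi\ }P\xrightarrow{\ \Psi\ }W$$
such that $\Phi$ does not increase the length of curves, $\Psi$ is short, and $\norm{\Psi\Phi-f}<\eps$ on $Z$. If $\HH^{n+1}(X)=0$, we can take $\dim P\le n$.
\end{proposition}

\begin{proof}
Choose $v$ with $\norm{v-f}<\eps$ and $p_v<1$ on $Z$. For each $x\in Z$ we can write $v=Tg$ with $\norm T<1$ and $\lip g(x)<1$. By adding zero components to $g$, we may assume that $T$ is onto. Then $q(w):=\min\{|y|:Ty=w\}$ is a Euclidean norm on $W$. By compactness we obtain a number $L<1$, open sets $O_1,\dots,O_A$ covering $Z$, and Euclidean norms $q_a$ on $W$, such that
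$$\norm{\cdot}\le Lq_a\qquad\text{and}\qquad v:O_a\to(W,q_a)\text{ is $L$-Lipschitz}.$$

Let $\chi=(\chi_1,\dots,\chi_A)$ consist of nonnegative Lipschitz functions with $\supp\chi_a\subset O_a$ and $\sum\chi_a=1$ on $Z$. On $W\times\R^A$ consider the smooth field of quadratic forms
$$Q_{(w,t)}(w',t'):=\sum_at_a\,q_a(w')^2+\eta^2|t'|^2,$$
where $\eta>0$ satisfies $L^2+\eta^2\Lip(\chi)^2<1$. It is a Riemannian metric on a neighborhood $M$ of the compact set $(v,\chi)(Z)$. By the choice of $\eta$, the map $(v,\chi)$ into $(M,Q)$ has $\lip<1$ on $Z$. At the points of $(v,\chi)(Z)$, the differential of the projection $M\to W$ has norm at most $L$.

By Nash's smooth embedding theorem \cite{Nash56}, we regard $M$ as a Riemannian submanifold of some $\E^N$. Then $(v,\chi)$ becomes a locally Lipschitz map $\Phi_0$ into $\E^N$, defined near $Z$, with $\max_Z\lip\Phi_0<1$. Let $\Psi$ be the normal retraction of a tubular neighborhood onto $M$, followed by the projection to $W$. Then $\Psi\Phi_0=v$ on $Z$, and $\norm{d\Psi}<1$ on an open set $\Omega\supset\Phi_0(Z)$.

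In general we put $\Phi:=\Phi_0$. If $\HH^{n+1}(X)=0$, then $\Phi_0(Z)$ is $\HH^{n+1}$-null, and we put $\Phi:=\varphi\circ\Phi_0$ with $\varphi$ given by Theorem \ref{deform}. We take the error in that theorem so small that $\Phi(Z)\subset\Omega$ and that, on $Z$, we still have $\lip\Phi<1$ and $\norm{\Psi\Phi-f}<\eps$.

Cover $\Phi(Z)$ by finitely many closed cubes contained in $\Omega$. In the second case, intersect their union with the finite union of $n$-planes that contains $\Phi(Z)$. Let $P$ be the component containing the connected set $\Phi(Z)$, endowed with its path distance. Since $P\subset\Omega$, the map $\Psi$ is short on $P$.
\end{proof}

\subsection{The proof of Theorems \ref{main} and \ref{euclid}}
Each of (c), (d), and (e) implies (b). By Propositions \ref{necessity} and \ref{duality}, (b) implies (a), and (a) implies (P). We shall prove the following statement.

\begin{proposition}\label{generic}
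Assume that $X$ has property {\rm(P)}. Let $E=\ell^2$, or let $E=\E^k$ with $k\ge n$ and $\HH^{n+1}(X)=0$. Then every short map $f_0:X\to E$ is a uniform limit of intrinsic isometries. If $E=\ell^2$ or $k\ge2n+1$, these can be taken injective.
\end{proposition}

Both theorems follow. Indeed, fix $o\in X$ and take $f_0=(d(o,\cdot),0,0,\dots)$. A continuous map at bounded distance from $f_0$ is proper, and so it is an embedding if it is injective. In particular, (P) is equivalent to the conditions of Theorem \ref{main}.

To prove Proposition \ref{generic}, we apply the Baire Category Theorem. Let $\mathcal S$ be the complete metric space of short maps $X\to E$ at bounded distance from $f_0$, with the uniform distance.

\subsubsection{The open sets}
For $x\in X$, $r>0$, and $\delta\in(0,1)$, let $\Lambda_\delta(f;x,r)$ be the infimum of $\sum|f(x_i)-f(x_{i-1})|$ over the $\delta$-chains in $\bar B(x,r+1)$ that start at $x$ and end at distance at least $r$ from $x$. If there is no such chain, the infimum is $\infty$.

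As in \cite[Section 2]{Pet}, we may discard the part of a chain between any two points at distance at most $\delta$. After all such reductions, the points of even index are $\delta$-separated. So it suffices to use chains with a number of points bounded independently of $f$. Therefore, for $0<s<r$, the set
$$\mathcal O(x,r,s):=\{f\in\mathcal S:\Lambda_\delta(f;x,r)>s\text{ for some }\delta\}$$
is open. By compactness, so is
$$\mathcal I_j:=\{f\in\mathcal S:f(y)\ne f(z)\text{ whenever }y,z\in\bar B(o,j)\text{ and }d(y,z)\ge1/j\}.$$

A map that lies in all the $\mathcal I_j$ is injective. Suppose that $f$ lies in $\mathcal O(x,r,s)$ for all rational $0<s<r$ and all $x$ in a countable dense set. For such an $x$, stop each chain from $x$ to $y$ at its first point outside $B(x,r)$, where $r<d(x,y)$. This shows that $\pull_f(x,y)\ge d(x,y)$. On the other hand, $\pull_f$ is a pseudo-distance bounded by $d$, because $f$ is short and $X$ is geodesic. By density, $\pull_f=d$. It remains to show that all these open sets are dense.

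\subsubsection{The approximating map}
Let $f\in\mathcal S$, $R>0$, and $\eps\in(0,1/3)$, and put $Z:=\bar B(o,R+2)$. Choose a finite-dimensional subspace $E'\subset E$ such that the projection $f'$ of $f$ on $E'$ satisfies $|f'-f|<\eps$ on $Z$. If $E=\E^k$, take $E'=E$. Let $z_1,\dots,z_A$ be $\eps$-dense in $Z$. Apply Proposition \ref{polyhedra} to the short map
$$\big(f',d(z_1,\cdot),\dots,d(z_A,\cdot)\big):X\to E'\times\R^A,$$
where the target has the norm $\max\{|y|,|t_1|,\dots,|t_A|\}$. We obtain $P$, $\Phi$, and $\Psi=(\Psi_0,\Psi_1,\dots,\Psi_A)$. The last $A$ components show that
\begin{equation}\label{separate}
d_P(\Phi(y),\Phi(z))\ge d(y,z)-4\eps,\qquad y,z\in Z.
\end{equation}
If $E=\ell^2$, enlarge $E'$ so that $\dim E'\ge2\dim P+1$.

Let $\iota:P\to E'$ be any short map with $|\iota-\Psi_0|<\eps$. Then $|\iota\Phi-f|<3\eps$ on $Z$, and $\lip(\iota\Phi)\le1$ on $B(o,R+2)$. Let $\chi:X\to[0,1]$ be short, equal to $1$ on $B(o,R)$ and to $0$ outside $B(o,R+1)$. The map
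$$f_1:=(1-\chi)f+\chi\,\iota\Phi$$
has $\lip f_1\le1+3\eps$ on $\bar B(o,R+1)$ and $\lip f_1\le1$ elsewhere.

Let $\pi$ be the nearest-point projection of $E$ onto the closed ball with center $0$ and radius $\rho:=\max_Z|f|+2$. Since $\id-\pi$ is short, so is $\tau:=\id-3\eps\pi$. Near $f_1(Z)$ we have $\tau=(1-3\eps)\id$. Hence $f_2:=\tau\circ f_1$ has $\lip f_2\le1$ everywhere. We conclude that
\begin{equation}\label{ftwo}
f_2\in\mathcal S,\qquad|f_2-f|\le3\eps(1+\rho),\qquad f_2=(1-3\eps)\,\iota\Phi\ \text{ on }B(o,R).
\end{equation}
Notice that $\rho$ does not depend on $\eps$.

\subsubsection{The sets $\mathcal O(x,r,s)$ are dense}
Take $R$ with $\bar B(x,r+1)\subset B(o,R)$. By Theorem \ref{KA}, we can choose $\iota$ to be a piecewise linear intrinsic isometry. For $\delta<1$, the map $\Phi$ sends $\delta$-chains in $B(o,R)$ to $\delta$-chains in $P$, because geodesics between consecutive points stay in $Z$. By Dini's theorem, $\pull_{\iota,\delta}\to d_P$ uniformly. Thus \eqref{separate} and \eqref{ftwo} give
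$$\lim_{\delta\to0}\Lambda_\delta(f_2;x,r)\ge(1-3\eps)(r-4\eps).$$
For small $\eps$ this exceeds $s$.

\subsubsection{The sets $\mathcal I_j$ are dense}
Here $\dim E'\ge2\dim P+1$. Take $R>j$. Start from the piecewise linear map $\iota$ just used, move the images of its vertices slightly into general position, and rescale by a factor close to $1$. We obtain a short injective map, which we use as $\iota$. If $y,z\in\bar B(o,j)$ and $f_2(y)=f_2(z)$, then $\Phi(y)=\Phi(z)$, and so $d(y,z)\le4\eps$ by \eqref{separate}. Hence $f_2\in\mathcal I_j$ for small $\eps$. This proves Proposition \ref{generic}. \qed

\section{More on short frames}\label{more}

\subsection{Upper curvature bounds and the proof of Corollary \ref{cat}}
We show that a proper length space $X$ that is locally ${\rm CAT}(\kappa)$ has short frames. The frames will be spherical averages of the distance functions $d_p:=d(p,\cdot)$. The averaging is modeled on the formula for the Steiner point of a convex body.

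Fix a measure $\mu$ and Lipschitz functions $u_1,\dots,u_m$. By \cite[Theorem 1.1]{DGPS}, the space $W^{1,2}(X,\mu)$ is a Hilbert space. Hence $|Du|^2$ polarizes to an almost everywhere defined bilinear form $\langle u,v\rangle$, see \cite[Section 4.3]{Gigli}.

It suffices to work in an open ball $B$ so small that it is convex and ${\rm CAT}(\kappa)$, and that $d_p$ is convex on $B$ for every $p\in B$. We use the first variation formula and the upper semicontinuity of angles \cite[Chapter II.3]{BH}. Let $\mathcal P=\{p_1,p_2,\dots\}$ be dense in $B$. Let $V$ be spanned by the $u_i$ and by the $d_p$ with $p\in\mathcal P$. For almost every $x$, the seminorm $|\cdot|_x$ on $V$ is Hilbertian.

\smallskip
\emph{Step 1: for almost every $x\in B$ and every $v\in V$ with $|v|_x=1$,}
\begin{equation}\label{dense}
\inf_{p\in\mathcal P}|d_p-v|_x=0.
\end{equation}
Fix $v\in V$ and put $s:=\sup_{p\in\mathcal P}\langle d_p,v\rangle$. Let $u$ be short. By locality, the functions $w_j:=\min_{i\le j}(u(p_i)+d_{p_i})$ satisfy $\langle w_j,v\rangle\le s$. They converge locally uniformly, and hence weakly in $W^{1,2}$, to a short function that equals $u$ on $B$. So $\langle u,v\rangle\le s$ almost everywhere on $B$, and in particular $s\ge0$ there.

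Using McShane extensions from a countable base of balls, we deduce that $\langle u,v\rangle\le s\lip u$ on $B$, for every Lipschitz $u$. Apply this to the sequence given by (D2) for $v$, which converges weakly to $v$ in $W^{1,2}$. We get $|Dv|^2\le s|Dv|$, and so $|Dv|\le s$ almost everywhere on $B$. By separability, at almost every $x\in B$ this holds for all $v\in V$. Since $|d_p|_x\le1$, we obtain \eqref{dense}.

\smallskip
\emph{Step 2: for almost every $x\in B\setminus\mathcal P$ and all $p,q\in\mathcal P$,}
\begin{equation}\label{angle}
|d_p+d_q|_x\le2\cos\big(\tfrac12\angle_x(p,q)\big).
\end{equation}
By convexity and first variation, for $y\in B\setminus\{x\}$ we have
$$\frac{(d_p+d_q)(x)-(d_p+d_q)(y)}{d(x,y)}\le\cos\angle_x(p,y)+\cos\angle_x(q,y).$$
The sum of these two angles is at least $\angle_x(p,q)$. So the right-hand side is at most $2\cos(\frac12\angle_x(p,q))$, and (D4) gives \eqref{angle}.

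\smallskip
\emph{Step 3: the frames.}
Fix a typical point $x\in B$. Choose $e=(e_1,\dots,e_k)$ in the span of the $u_i$, forming an orthonormal basis for $|\cdot|_x$ modulo null vectors. If $k=0$, the zero map satisfies (F1)--(F3) at $x$. By locality, this is the case almost everywhere on the countable set $\mathcal P$. So assume that $k\ge1$ and $x\notin\mathcal P$.

Let $\delta>0$. Partition $\mathbb S^{k-1}$ into finitely many Borel sets $S_a$ of angular diameter less than $\delta$, and pick $\theta_a\in S_a$. We have $|\theta_a+\theta_b|=2\cos(\frac12\angle(\theta_a,\theta_b))$. So, by \eqref{dense} and \eqref{angle}, there are points $q_a\in\mathcal P$ with $|d_{q_a}-\theta_a\cdot e|_x<\delta$ and
\begin{equation}\label{angles}
\angle_y(q_a,q_b)<\angle(\theta_a,\theta_b)+\delta\qquad\text{for all }a,b,
\end{equation}
at $y=x$. By upper semicontinuity, \eqref{angles} holds for all $y$ near $x$.

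Let $d\theta$ be the uniform probability measure on the sphere, and define
$$g:=\sum_ac_a\,d_{q_a},\qquad c_a:=k\int_{S_a}\theta\,d\theta\in\E^k.$$
Since $\sum|c_a|\le k$ and $k\int\theta\otimes\theta\,d\theta$ is the identity,
\begin{equation}\label{almoston}
|\xi\cdot g-\xi\cdot e|_x\le2k\delta|\xi|,\qquad\xi\in\E^k.
\end{equation}

Consider a unit-speed geodesic issuing from a point $y$ near $x$, and let $\alpha_a$ be its angle with $[y,q_a]$. The right derivative of $g$ along it is $-\sum c_a\cos\alpha_a$. The function
$$\alpha(\theta):=\min_a\{\alpha_a+\angle(\theta,\theta_a)\}$$
is short on the sphere. Since $|\alpha_a-\alpha_b|\le\angle_y(q_a,q_b)$, inequality \eqref{angles} gives $|\alpha-\alpha_a|\le2\delta$ on $S_a$. The function $\beta(z):=|z|\cos\alpha(z/|z|)$ on $\E^k$ satisfies $|\nabla\beta|^2\le\cos^2\alpha+\sin^2\alpha=1$. By the divergence theorem, $k\int\theta\cos\alpha(\theta)\,d\theta$ is the average of $\nabla\beta$ over the unit ball. Therefore
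$$\Big|\sum_ac_a\cos\alpha_a\Big|\le1+2k\delta.$$
Integrating along geodesics near $x$, we find $\lip g(x)\le1+2k\delta$. Together with \eqref{almoston}, this shows that $g/(1+2k\delta)$ satisfies (F1)--(F3) at $x$ when $\delta$ is small. Here $\xi_i$ is the coordinate vector of $u_i$ in the basis $e$. We conclude by Remark \ref{pointwise}. \qed

\subsection{Lower curvature bounds and the proof of Corollary \ref{rcd}}
Here it is easier to verify the equivalent property (P). Let $h_t$ be the heat flow, and let weak gradients be taken with respect to the reference measure. By \cite[Section 6]{AGS14} and \cite{AGMR}, the operator $h_t$ maps bounded functions to continuous functions, and every compactly supported Lipschitz function $u$ satisfies
\begin{equation}\label{BE}
(\lip h_tu)^2\le e^{-2Kt}\,h_t(|Du|^2)\qquad\text{at every point}.
\end{equation}
This estimate is usually stated for the pointwise slope. It passes to $\lip$ because the right-hand side is continuous and $X$ is a length space.

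Let $f:X\to W$ be short, let $Z$ be compact, and let $\eps>0$. We may assume that $f(o)=0$. Multiply $f$ by a compactly supported cutoff $\chi(d(o,\cdot))$ that equals $1$ on $Z$, where $0\le\chi\le1$ and $|\chi'(r)|\le\eps/r$. The new map, still denoted by $f$, is $(1+\eps)$-Lipschitz. Put $v:=h_tf$. As $t\to0$, these maps are uniformly Lipschitz and converge to $f$ in $L^2$, hence uniformly on $Z$.

Fix $x\in Z$. The function
$$G(\lambda):=e^{-2Kt}h_t\big(|D(\lambda f)|^2\big)(x),\qquad\lambda\in W^*,$$
is a nonnegative quadratic form, bounded by $e^{-2Kt}(1+\eps)^2\norm\lambda^2$. By adding a small positive definite form, we find an invertible $T:\E^{\dim W}\to W$ with $G(\lambda)\le|T^*\lambda|^2$ and $\norm T\le e^{-Kt}(1+2\eps)$. By \eqref{BE}, the map $g:=T^{-1}v$ satisfies $\lip(\xi\cdot g)(x)\le|\xi|$ for all $\xi$. Using finite nets of the unit sphere, we get $\lip g(x)\le1$. Thus $p_v(x)\le e^{-Kt}(1+2\eps)$, and (P) follows.

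An ${\rm RCD}(K,N)$ space is proper and has Hausdorff dimension at most $N$ \cite{Sturm}. An $n$-dimensional Alexandrov space is ${\rm RCD}(K,n)$ for some $K$ \cite{Pet2,ZZ}. The remaining claims therefore follow from Theorem \ref{euclid} and from the main theorem of \cite{Pet}. \qed

\subsection{A Hilbertian space that is not path isometrically embeddable}
We first note that short frames imply universal infinitesimal Hilbertianity. Indeed, (F1)--(F3) show that, almost everywhere, the seminorm $(s,t)\mapsto|D(su_1+tu_2)|$ is a limit of Hilbertian seminorms. So $\int|Du|^2d\mu$ is a quadratic form on Lipschitz functions. Its relaxation, the energy that defines $W^{1,2}$, is then quadratic as well.

\begin{proof}[Proof of Proposition \ref{example}]
Let $\Delta\subset\E^2$ be the closed unit disk. For each $s=2^{-j}$, $j\ge2$, choose finitely many equilateral triangles in $\Delta$ of side $2s$, so that every point of $\Delta$ is within $10s$ of one of them. For each triangle take a tripod with legs of length $s$, and glue its three feet to the vertices. The resulting length space $X$ is compact and has Hausdorff dimension $2$. The tripods create no shortcuts, so $\Delta$ is isometrically embedded in $X$.

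Suppose that $F:X\to\ell^2$ is a path isometry. By Rademacher's Theorem, $F|_\Delta$ is differentiable almost everywhere. By Fubini's theorem, applied in a countable dense set of directions, its differential is isometric almost everywhere. Fix an interior point where this holds, and consider a triangle of side $2s$ within distance $10s$ of it. The images $y_1,y_2,y_3$ of its vertices satisfy
$$\sum_{i<l}|y_i-y_l|^2=12s^2+o(s^2).$$
However, they lie within distance $s$ of the image of the center of the tripod. In a Hilbert space this bounds the sum by $9s^2$, a contradiction.

Now let $X'$ be built in the same way, with legs of length $2s$. Map $X'$ into $\E^2\oplus\ell^2$ by the identity on $\Delta$ and by straight segments on the legs. Each center is placed above the centroid of its triangle, at the height that gives the legs their correct length. The speed of a Lipschitz curve, at almost every time when it lies in $\Delta$, is determined by its restriction to those times. So this map preserves the length of rectifiable curves. By Proposition \ref{necessity}, the space $X'$ has short frames.

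The natural map $X\to X'$ is biLipschitz. Along every Lipschitz curve, almost everywhere, it multiplies the speed by $1$ on $\Delta$ and by $2$ off $\Delta$. Hence, for any measure, the minimal weak upper gradients in $X$ and in $X'$ differ by this factor, which does not depend on the function. The pointwise parallelogram law therefore passes from $X'$ to $X$.
\end{proof}

\section{Lipschitz deformations into polyhedra}\label{deformations}

\subsection{Preliminaries}
An \emph{$\eps$-map} is an $e^\eps$-Lipschitz map $\E^N\to\E^N$ that moves points by at most $\eps$. The composition of an $\eps$-map and an $\eps'$-map is an $(\eps+\eps')$-map. We write PL for piecewise linear with respect to a locally finite triangulation.

A map \emph{$n$-flattens} a bounded set if it sends the set into a finite union of affine $n$-planes. This property persists under post-composition with PL maps. A compact set $K\subset\E^N$ is \emph{$n$-collapsible} if, for every $\eps>0$, some PL $\eps$-map $n$-flattens a bounded open neighborhood of $K$. Every compact subset of $\E^N$ is trivially $N$-collapsible. Theorem \ref{deform} says that compact $\HH^{n+1}$-null sets are $n$-collapsible.

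\begin{lemma}\label{rules}
Let $K\subset\E^k$ be compact.
\begin{enumerate}
\item[(i)] If for every $\eps>0$ there is an $\eps$-map $\psi$ such that $\psi(K)$ is $n$-collapsible, then $K$ is $n$-collapsible.
\item[(ii)] Finite unions of $n$-collapsible sets are $n$-collapsible.
\item[(iii)] If $K$ is $n$-collapsible, then $K\times\{0\}$ is $n$-collapsible in $\E^k\times\E^l$, and $K\times[-R,R]$ is $(n+1)$-collapsible in $\E^{k+1}$.
\item[(iv)] If $K$ lies in a $C^1$ hypersurface, then $K$ is $(k-1)$-collapsible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi$ be a PL $\eps$-map that $n$-flattens an open set $O\supset\psi(K)$. Mollify $\psi$, and then interpolate linearly on a fine periodic triangulation. This gives a PL $2\eps$-map $\psi'$ so close to $\psi$ that $\psi'(K)\subset O$. Use $\varphi\circ\psi'$.

(ii) Let $\varphi_1$ be a PL $\eps$-map that $n$-flattens an open set $O_1\supset K_1$. Then choose a PL $\eps$-map $\varphi_2$ that $n$-flattens an open set $O_2\supset K_2$ and moves points so little that $\varphi_2(K_1)\subset O_1$. The map $\varphi_1\circ\varphi_2$ $n$-flattens $O_2\cup\varphi_2^{-1}(O_1)$.

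(iii) Take products of the given maps with maps of the new coordinates. For the first claim use $t\mapsto\operatorname{sign}(t)(|t|-\eta)_+$, with $\eta>0$ small. For the second use the identity.

(iv) By (ii), we may assume that $K$ lies in the graph of a compactly supported $C^1$ function $h$. Choose a PL function $\tilde h$ with $|\tilde h-h|\le\eps$ and $\Lip(\tilde h-h)\le\eps$. The $\eps$-map $(z,t)\mapsto(z,t+\tilde h(z)-h(z))$ sends $K$ into finitely many hyperplanes. Conclude by (iii), (ii), and (i).
\end{proof}

For a bounded measurable set $A\subset\E^k$, let $|A|$ be its volume, and let $r(A)$ be the radius of a ball with the same volume. The next proof uses the Brenier map in the same way as the transport proof of the isoperimetric inequality.

\begin{lemma}[Crushing an open set]\label{crush}
For every bounded open set $U\subset\E^k$ there is a short map $\psi:\E^k\to\E^k$ with $|\psi-\id|\le3r(U)$ and $\psi(U)\subset\psi(\partial U)$.
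\end{lemma}

\begin{proof}
Let $\mathcal D$ be the closure, under locally uniform convergence, of the set of short orientation-preserving diffeomorphisms of $\E^k$. Recall that Jacobians converge weakly$^*$ in $L^\infty$ along convergent sequences of short maps.

Let diffeomorphisms $\psi_j\in\mathcal D$ converge to $\psi$. The push-forward of $1_U\det d\psi_j\,dx$ under $\psi_j$ has density at most $1$. Hence so does the push-forward of $1_U\det d\psi\,dx$ under $\psi$. By the area formula, the latter density counts preimages in $U$. Thus
$$|\psi(U)|=\int_U\det d\psi,\qquad\psi\in\mathcal D,$$
and this quantity is continuous on $\mathcal D$. By the Ascoli--Arzel\`a Theorem, the functional
$$\mathcal E(\psi):=\sup|\psi-\id|+3r(\psi(U))$$
has a minimizer $\psi\in\mathcal D$, and $\mathcal E(\psi)\le\mathcal E(\id)=3r(U)$.

Put $A:=\psi(U)$, and suppose that $r:=r(A)>0$. By the theorems of Brenier and McCann \cite[Chapters 2 and 4]{Villani}, there is a convex $r$-Lipschitz function $w$ on $\E^k$ whose gradient pushes the Lebesgue measure on $A$ to that on $B(0,r)$, and whose pointwise Hessian has determinant $1$ almost everywhere on $A$. By the arithmetic-geometric mean inequality, $\Delta w\ge k\,1_A$ as measures. So a sufficiently fine mollification $\tilde w$ of $w$ is convex and $r$-Lipschitz, has bounded Hessian, and satisfies
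$$\int_A\Delta\tilde w\ge\tfrac34k|A|.$$
For small $t>0$, the map $\theta_t:=\id-t\nabla\tilde w$ is a short orientation-preserving diffeomorphism. It moves points by at most $tr$, and
$$|\theta_t(A)|\le|A|\big(1-\tfrac34kt+O(t^2)\big).$$
Hence $r(\theta_t(A))\le r-tr/2$ for small $t$. This gives $\mathcal E(\theta_t\circ\psi)<\mathcal E(\psi)$, a contradiction. Therefore $|\psi(U)|=0$.

Finally, suppose that some $y\in\psi(U)$ is at distance $2s>0$ from $\psi(\partial U)$. Let diffeomorphisms $\psi_j\in\mathcal D$ converge to $\psi$. For large $j$, the ball $B(y,s)$ meets $\psi_j(U)$ and misses its boundary $\psi_j(\partial U)$. So it lies in $\psi_j(U)$. This is impossible, because $|\psi_j(U)|\to0$.
\end{proof}

\subsection{The proof of the Deformation Theorem \ref{deform}}

\subsubsection{Codimension one}
We prove by induction on $k$ that every compact set $K\subset\E^k$ of zero volume is $(k-1)$-collapsible.

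Let $U\supset K$ be the interior of a finite union of cubes of arbitrarily small total volume, and apply Lemma \ref{crush}. By Lemma \ref{rules}(i), it suffices to show that every Lipschitz image $K_0\subset\E^k$ of the $(k-1)$-dimensional polyhedron $\partial U$ is $(k-1)$-collapsible. If $k=1$, then $K_0$ is finite, and this follows from Lemma \ref{rules}(ii) and (iii). Let $k\ge2$. Below, to flatten means to $(k-1)$-flatten.

Any Lipschitz image of $\partial U$ in $\E^k$ has finite $\HH^{k-1}$ measure. Up to an $\HH^{k-1}$-null set, it is covered by countably many $C^1$ hypersurfaces \cite[3.2.29]{Federer}. By Lemma \ref{rules}(ii) and (iv), it therefore contains $(k-1)$-collapsible compact subsets whose complement has arbitrarily small measure.

Fix $\eps>0$, and let $\psi_0:=\id$. By the previous paragraph we can choose, for $i=1,2,\dots$, a bounded open set $O_i$ and a PL $2^{-i}\eps$-map $\varphi_i$ that flattens $O_i$, such that
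$$\HH^{k-1}\big(\psi_{i-1}(K_0)\setminus O_i\big)<2^{-i},\qquad\text{where }\psi_i:=\varphi_i\circ\psi_{i-1}.$$
The maps $\psi_i$ converge uniformly to an $\eps$-map $\psi_\infty$. Consider the compact set
$$Y:=K_0\setminus\bigcup_{i\geq1}\psi_{i-1}^{-1}(O_i).$$
For every $i$, the set $\psi_\infty(Y)$ is contained in the image of $\psi_{i-1}(K_0)\setminus O_i$ under the $\eps$-map $\lim_j\varphi_j\circ\dots\circ\varphi_i$. Hence $\HH^{k-1}(\psi_\infty(Y))=0$.

The projection of $\psi_\infty(Y)$ to $\E^{k-1}$ thus has zero volume. By induction it is $(k-2)$-collapsible. By Lemma \ref{rules}(iii), some PL $\eps$-map $\varphi$ flattens an open set $O\supset\psi_\infty(Y)$. Choose a bounded open set $O_0\supset Y$ with $\psi_\infty(\overline{O_0})\subset O$. Then $\psi_j(O_0)\subset O$ for all large $j$.

The set $K_0$ is covered by $O_0$ and by finitely many of the sets $\psi_{i-1}^{-1}(O_i)$. For large $j$, the PL $2\eps$-map $\varphi\circ\psi_j$ flattens all of them. This completes the induction.

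\subsubsection{Higher codimension}
Let $K\subset\E^N$ be compact with $\HH^{n+1}(K)=0$. We may assume that $N>n$. The set $K$ is $N$-collapsible. Suppose that it is $k$-collapsible for some $k\ge n+1$. Then, for every $\eps>0$, some $\eps$-map sends $K$ onto a finite union of compact subsets of $k$-planes. These subsets are $\HH^k$-null. By the case of codimension one and by Lemma \ref{rules}(iii), each of them is $(k-1)$-collapsible in $\E^N$. By Lemma \ref{rules}(ii) and (i), so is $K$. Descending from $k=N$, we conclude that $K$ is $n$-collapsible. \qed

\begin{thebibliography}{AGMR15}

\bibitem[ACD15]{ACDM} L. Ambrosio, M. Colombo, and S. Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. \textbf{67} (2015), 1--58.

\bibitem[AGMR15]{AGMR} L. Ambrosio, N. Gigli, A. Mondino, and T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4661--4701.

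\bibitem[AGS13]{AGS13} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013), 969--996.

\bibitem[AGS14]{AGS14} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. \textbf{163} (2014), 1405--1490.

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[DGPS21]{DGPS} S. Di Marino, N. Gigli, E. Pasqualetto, and E. Soultanis, \emph{Infinitesimal Hilbertianity of locally ${\rm CAT}(\kappa)$-spaces}, J. Geom. Anal. \textbf{31} (2021), 7621--7685.

\bibitem[Fed69]{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[G\'as25]{Gas1} A. G\'asp\'ar, \emph{On a question of Kolmogorov}, arXiv:2501.00415.

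\bibitem[G\'as26]{Gas2} A. G\'asp\'ar, \emph{Solution of Laczkovich's Lipschitz mapping problem}, arXiv:2610.38834.

\bibitem[Gig15]{Gigli} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. \textbf{236} (2015), no. 1113.

\bibitem[Gro86]{Gromov} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[LD13]{LD} E. Le Donne, \emph{Lipschitz and path isometric embeddings of metric spaces}, Geom. Dedicata \textbf{166} (2013), 47--66.

\bibitem[LN19]{LN} A. Lytchak and K. Nagano, \emph{Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. \textbf{29} (2019), 295--342.

\bibitem[Min13]{Min} B. Minemyer, \emph{Intrinsic isometric embeddings of pro-Euclidean spaces}, arXiv:1312.0145.

\bibitem[Nas54]{Nash54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

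\bibitem[Nas56]{Nash56} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem[NPS25]{NPS} J. N\'u\~nez-Zimbr\'on, E. Pasqualetto, and E. Soultanis, \emph{Spaces with Riemannian curvature bounds are universally infinitesimally Hilbertian}, arXiv:2508.05483.

\bibitem[Ole26]{Ole} R. D. Oleinik, \emph{On one relaxation of the bounded-length-distortion condition in the context of metric measure spaces}, arXiv:2607.00278.

\bibitem[Pet11a]{Pet} A. Petrunin, \emph{On intrinsic isometries to Euclidean space}, St. Petersburg Math. J. \textbf{22} (2011), 803--812; arXiv:1003.5621.

\bibitem[Pet11b]{Pet2} A. Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. \textbf{4} (2011), 53--64.

\bibitem[Stu06]{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

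\bibitem[Vil03]{Villani} C. Villani, \emph{Topics in optimal transportation}, Amer. Math. Soc., 2003.

\bibitem[ZZ10]{ZZ} H.-C. Zhang and X.-P. Zhu, \emph{Ricci curvature on Alexandrov spaces and rigidity theorems}, Comm. Anal. Geom. \textbf{18} (2010), 503--553.

\end{thebibliography}

\end{document}
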